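\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tc}{{\rm TC}(X)}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\title[The total coordinate ring for an arbitrary class group]
{The total coordinate ring of a normal scheme with arbitrary divisor class group}
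\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a connected normal Noetherian scheme with function field $K$.
Its total coordinate ring, or Cox ring, is
\[
\tc=\bigoplus_{\overline D\in\cl(X)}H^0(X,\calo_X(D)).
\]
The multiplication is described in Definition~\ref{def}. It always exists,
although in general it involves a choice.

Elizondo, Kurano and Watanabe~\cite{EKW} proved that $\tc$ is a unique
factorization domain when $\cl(X)$ is finitely generated and free. They deduced
this from a theorem on the $\Z^r$-graded multi-section ring $R$ of Weil divisors
$D_1,\ldots,D_r$. That ring is a Krull domain. Its class group is a quotient of
$\cl(X)/\langle\overline D_1,\ldots,\overline D_r\rangle$ if its field of
fractions is $K(t_1,\ldots,t_r)$, and the two groups are isomorphic if some
combination of the $D_i$ is ample.

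Class groups are often far from finitely generated and free. Indeed, every
abelian group is the class group of a Dedekind domain (Claborn~\cite{Cla}). In
this paper we extend the theorem of \cite{EKW} to an arbitrary grading group,
and we decide exactly when $\tc$ is a Krull domain and when it is a unique
factorization domain. In particular, ``finitely generated and free'' can be
replaced by ``torsion-free'', and by no weaker condition on the group.

Let $\Gamma$ be an abelian group and $\lambda:\Gamma\to\cl(X)$ a homomorphism.
A multi-section ring of type $\lambda$ (Definition~\ref{def}) has the form
\[
R=\bigoplus_{\gamma\in\Gamma}H^0(X,\calo_X(D_\gamma))\,t_\gamma
\ \subset\ S=\bigoplus_{\gamma\in\Gamma}K\,t_\gamma ,
\]
where $D_\gamma$ represents $\lambda(\gamma)$. Let $T$ be the torsion subgroup
of $\Gamma$. For a prime divisor $F$ on $X$, a subscript $F$ on a sheaf denotes
the stalk at the generic point of $F$. Put
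\begin{gather*}
L=\bigoplus_{\gamma\in T}K\,t_\gamma,\qquad
B_F=\bigoplus_{\gamma\in T}\calo_X(D_\gamma)_F\,t_\gamma,\\
\pi:Y=\Spec_X\Bigl(\bigoplus_{\gamma\in T}\calo_X(D_\gamma)\,t_\gamma\Bigr)
\longrightarrow X .
\end{gather*}
We consider two conditions.
\begin{itemize}
\item[(K1)] $L$ is a field, and $B_F$ is a principal ideal domain for every
prime divisor $F$.
\item[(K2)] No unit of $R$ outside $L$ is an $n$-th power in $R$ for infinitely
many $n$.
\end{itemize}
Under (K1), the group $\cl(Y)$ and the map $\pi^*:\cl(X)\to\cl(Y)$ are defined
as usual, even though $\pi$ need not be finite. If $\Gamma$ is torsion-free,
then $Y=X$ and (K1) holds. We write $Q(\ )$ for the field of fractions.

Our main result is as follows.

\begin{Theorem}\label{main}
Let $X$ be a connected normal Noetherian scheme, let $\Gamma$ be any abelian
group, and let $R\subset S$ be a multi-section ring of type
$\lambda:\Gamma\to\cl(X)$.
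\begin{enumerate}
\item If {\rm (K1)} and {\rm (K2)} hold, then $S$ is a unique factorization
domain and $R$ is a Krull domain.
\item If moreover $Q(R)=Q(S)$, then there is a surjection
\[
\varphi:\cl(Y)/\pi^*\lambda(\Gamma)\longrightarrow\cl(R).
\]
\item Assume that $\lambda$ is surjective, or that its image contains the class
of an ample divisor. Then $R$ is a Krull domain if and only if {\rm (K1)} and
{\rm (K2)} hold. In that case $Q(R)=Q(S)$ and $\varphi$ is an isomorphism.
\item Condition {\rm (K1)} holds if $T$ is finite of order invertible on $X$
and $\lambda$ is injective on $T$. Condition {\rm (K2)} follows from
{\rm (K1)} if $\lambda$ is injective or $\Gamma/T$ is free.
\end{enumerate}
\end{Theorem}

The case $\Gamma=\Z^r$ is Theorem~1.1 of \cite{EKW}. By (4), the three
assertions of that theorem remain true for every torsion-free subgroup of
$\cl(X)$. Taking $\lambda$ to be the identity gives the first two parts of the
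next corollary. The third is proved in Example~\ref{sharp}.

\begin{Corollary}\label{cor}
Let $X$ be a connected normal Noetherian scheme.
\begin{enumerate}
\item If $\cl(X)$ is torsion-free, then every total coordinate ring of $X$ is a
unique factorization domain.
\item In general, a total coordinate ring of $X$ is a Krull domain if and only
if {\rm (K1)} holds, and its class group is then $\cl(Y)/\pi^*\cl(X)$. Thus it
is a unique factorization domain if and only if {\rm (K1)} holds and $\pi^*$ is
surjective.
\item Every abelian group that is not torsion-free is the class group of some
$X$ having a total coordinate ring that is not a unique factorization domain.
\end{enumerate}
\end{Corollary}

For a projective variety over an algebraically closed field, $\tc$ is unique,
and (K1) can be read off from the geometry of $X$.

\begin{Theorem}\label{proj}
Let $X$ be a normal projective variety of positive dimension over an
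algebraically closed field $k$ of characteristic $p\ge0$. Let
$a:X\dashrightarrow A$ be the universal rational map to an abelian variety.
Then $\tc$ is a Krull domain if and only if every prime divisor $F$ satisfies
{\rm (a)} below and, when $p>0$, also {\rm (b)} and {\rm (c)}.
\begin{itemize}
\item[(a)] The image of $F$ lies in no translate of a proper abelian subvariety
of $A$.
\item[(b)] Let $\overline D_1,\ldots,\overline D_s$ be a basis of the subgroup
of $\cl(X)$ killed by $p$, and write $pD_i=\dv_X(f_i)$. Then the forms
$df_i/f_i$ are linearly independent in $\Omega_{X/k}\otimes k(F)$.
\item[(c)] For some $n$, the subfield $K_n\subset K$ generated by the functions
whose divisors are divisible by $p^n$ contains no local equation of $F$.
\end{itemize}
If $\tc$ is a unique factorization domain, then $\cl(X)$ is finitely generated.
\end{Theorem}

Let us compare these statements with earlier work. For varieties with finitely
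generated free class group, factoriality was obtained independently by
Berchtold and Hausen~\cite{BH}. The theorem of \cite{EKW} was extended to
gradings by $\Z_{\ge0}^r$ by Kurano~\cite{Kur} and to $\Q$-divisors by Arai,
Echizenya and Kurano~\cite{AEK}, and Hashimoto~\cite{Has} studied multi-section
rings over locally Krull schemes. These results concern finitely generated
grading groups. Over an algebraically closed field of characteristic zero, the
Cox ring of a normal variety with constant units and finitely generated class
group is known to be a normal domain whose homogeneous elements factor uniquely
\cite[Section~1.5]{ADHL}. Arzhantsev~\cite{Arz} showed that it need not be
factorial, and proved Corollary~\ref{cor}~(3) for finitely generated groups. In
that setting $Y$ is a familiar finite abelian cover, and Theorem~\ref{main}
amounts to applying \cite{EKW} to it. Free groups of infinite rank also need no
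new idea. The new cases are those of non-free torsion-free groups, of infinite
torsion, and of torsion whose order is not invertible on $X$.

Unique factorization of homogeneous elements (see also Bechtold~\cite{Bec})
does not by itself give Corollary~\ref{cor}~(1). By Anderson and
Anderson~\cite{AA}, one needs in addition that $S$ is factorial. Now $S$ is a
twisted form of the group algebra $K[\Gamma]$. For torsion-free $\Gamma$, Gilmer
and Parker~\cite{GP} showed that $K[\Gamma]$ is factorial exactly when every
subgroup of rank one is cyclic, which fails for $\Gamma=\Q$. The point is that
the twisting given by a subgroup of $\cl(X)$ always restores factoriality. Our
proof is in the spirit of Ritt's factorization theory of exponential
sums~\cite{Rit}. Once $S$ is known to be factorial, the computation of $\cl(R)$
follows the method of \cite{EKW}.

Theorem~\ref{main} is proved in Section~\ref{s2} and Theorem~\ref{proj} in
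Section~\ref{s3}. The last section contains examples. Among them, the total
coordinate ring of a complex abelian variety $X$ is a Krull domain exactly when
$X$ has no elliptic quotient, and its class group is then
$\NS(X)\otimes\Q/\Z$.

\section{The total coordinate ring}\label{s2}

We first define the rings, and then prove Theorem~\ref{main}.

\begin{Definition}\label{def}
Let $H$ be a multiplicative abelian group containing $K^\times$ as a subgroup,
and let
\[
\dv:H\longrightarrow\Div(X),\qquad \dv(h)=\sum_F v_F(h)F,
\]
be a homomorphism extending $\dv_X$. Put $\Gamma=H/K^\times$, written
additively. Let $\deg:H\to\Gamma$ be the projection, and let
$\lambda:\Gamma\to\cl(X)$ be induced by $\dv$.

Let $S$ be the quotient of the group algebra $K[H]$ in which each
$c\in K^\times\subset H$ is identified with the scalar $c$. It is
$\Gamma$-graded, and $H$ is the set of its non-zero homogeneous elements. Let
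$R\subset S$ be the additive span of the $h\in H$ with $\dv(h)\ge0$. We call $R$
a {\it multi-section ring of type} $\lambda$, and a {\it total coordinate ring}
of $X$ if $\lambda$ is bijective.
\end{Definition}

Choosing $t_\gamma\in H$ of degree $\gamma$ and putting
$D_\gamma=\dv(t_\gamma)$ gives the description in the introduction. The rings
of \cite{EKW} come from $H=K^\times\times\langle t_1,\ldots,t_r\rangle$ with
$\dv(t_i)=D_i$. More generally, take any graded sheaf of algebras
$\bigoplus\calo_X(D_\gamma)$ whose multiplication maps are isomorphisms in
codimension at most one. Its ring of global sections is of the above form, with
$H$ the group of non-zero homogeneous rational sections.

\begin{Remark}
Rings of every type $\lambda$ exist; compare Hochenegger, Martinengo and
Tonini~\cite{HMT}. Put $U=H^0(X,\calo_X)^\times$ and
\[
M=\{(\gamma,D)\in\Gamma\times\Div(X)\mid\lambda(\gamma)=\overline D\}.
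\]
Since $K^\times/U\subset\Div(X)$ is free, there is a retraction
$\chi:K^\times\to U$. Take $H=U\times M$, and embed $K^\times$ by
$c\mapsto(\chi(c),0,\dv_X(c))$. Conversely, any $H$ of type $\lambda$ is an
extension of $M$ by $U$. If $U$ is divisible, then $\chi$ extends to $H$ and
identifies it with $U\times M$. Hence the ring is unique in that case, and in
particular in Theorem~\ref{proj}.

Condition (K2) can fail: for $X$ affine and $H=K^\times\times\Q$ with $\dv$
trivial on $\Q$, the ring $R$ is a group algebra of $\Q$.
\end{Remark}

For a graded ring $S$ and a subgroup $\Lambda$ of the grading group, we write
$S(\Lambda)$ for the sum of the components with degree in $\Lambda$.

\begin{Proposition}\label{ufd}
Let $S$ be a commutative ring graded by a torsion-free abelian group $\Delta$.
Assume that $L=S_0$ is a field and that every component contains a unit. Then
$S$ is a domain, and its unit group $G$ is the set of non-zero homogeneous
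elements. If no element of $G\setminus L$ is an $n$-th power for infinitely
many $n$, then $S$ is a unique factorization domain.
\end{Proposition}

\begin{proof}
Every non-zero homogeneous element is a unit. Make $\Delta$ a totally ordered
group. For $f\ne0$, let $f_+$ and $f_-$ be the terms of highest and lowest
degree. Then $(fg)_\pm=f_\pm g_\pm$, which gives the first assertion.

The torsion subgroup $\mu$ of $G$ consists of the roots of unity of $L$. Let
$\delta(f)$ be the class of $f_+/f_-$ in the torsion-free group $G/\mu$, which
we write additively. Then $\delta(fg)=\delta(f)+\delta(g)$, and $\delta(f)=0$
if and only if $f$ is a unit.

For finitely generated $\Lambda\subset\Delta$, the ring $S(\Lambda)$ is a
Laurent polynomial ring over $L$, hence factorial. Suppose that $\Lambda$ has
finite index $n$ in $\Lambda'\subset\Delta$. Then $S(\Lambda')$ has a
homogeneous basis $b_1,\ldots,b_n$ over $S(\Lambda)$. Let $N$ be the norm. We
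claim that
\begin{equation}\label{norm}
N(g)_+/N(g)_-=\pm(g_+/g_-)^n\qquad(0\ne g\in S(\Lambda')).
\end{equation}
Indeed, expand the determinant of multiplication by $g$. Each term has the form
$\pm\prod_j(h_jb_j/b_{\sigma(j)})=\pm h_1\cdots h_n$, where $\sigma$ is a
permutation and the $h_j$ are homogeneous components of $g$. Multiplication by
$g_+$ permutes the cosets of $\Lambda$, so exactly one term has all $h_j=g_+$.
The other terms have smaller degree. Thus $N(g)_+=\pm g_+^n$, and likewise
$N(g)_-=\pm g_-^n$.

Now fix a finitely generated $\Lambda$ and a prime element $f$ of $S(\Lambda)$.
Put $h=f_+/f_-\in G\setminus L$. We shall bound the length of the
factorizations of $f$ in $S$.

Let $f=gg'$ in $S$ with $g$ not a unit. Both factors lie in $S(\Lambda'')$ for
some finitely generated $\Lambda''\supset\Lambda$. Let $\Lambda'/\Lambda$ be
the torsion subgroup of $\Lambda''/\Lambda$, and let $n$ be its order. As
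$S(\Lambda'')$ is a Laurent polynomial ring over $S(\Lambda')$, we may change
$g$ and $g'$ by units so that both lie in $S(\Lambda')$. Then $N(g)$ divides
$f^n$, so it is associated to some $f^d$. By (\ref{norm}),
\begin{equation}\label{ratio}
n\,\delta(g)=d\,\delta(f),\qquad d\ge1 .
\end{equation}
Let $b$ be the denominator of $d/n$ in lowest terms. Then $\delta(f)$ is
divisible by $b$ in $G/\mu$, that is, $h\in\mu G^b$. We show in two steps that
$b$ is bounded independently of $g$.

First, for each prime $\ell$, the exponent of $\ell$ in $b$ is bounded. The
$\ell$-primary part of $\mu$ is finite or divisible, and the other primary
parts are $\ell$-divisible. So the group $\mu^m$ of $m$-th powers is
$\ell$-divisible for some $m\ge1$. If $h\in\mu G^{\ell^j}$ for all $j$, then
$h^m\in G^{\ell^j}$ for all $j$, contrary to the hypothesis.

Second, let $\ell$ be an odd prime with $h\notin G^\ell$. By hypothesis this
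excludes only finitely many primes. We claim that $\ell\nmid b$. If $L$ has no
primitive $\ell$-th root of unity, then $\mu G^\ell=G^\ell$ and the claim is
clear. Otherwise, take a chain
$\Lambda=\Lambda_0\subset\cdots\subset\Lambda_s\subset\Lambda'$ with
$[\Lambda_{i+1}:\Lambda_i]=\ell$ and $\ell\nmid[\Lambda':\Lambda_s]$. Suppose
that $f$ is prime in $S(\Lambda_i)$ and is a product of $c'>1$ primes in
$S(\Lambda_{i+1})$. Let $q$ be one of them. Its norm to $S(\Lambda_i)$ is
associated to some $f^c$. This norm is also the product of the $\ell$
conjugates of $q$ under the characters of $\Lambda_{i+1}/\Lambda_i$, each of
which is prime. Hence $cc'=\ell$, and $c=1$. Then (\ref{norm}) gives
$h=\pm(q_+/q_-)^\ell\in G^\ell$, a contradiction. By induction, $f$ is prime in
$S(\Lambda_s)$. So (\ref{ratio}) also holds with $\Lambda_s$ in place of
$\Lambda$. Since the fraction $d/n$ is determined by $\delta(g)$ and
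$\delta(f)$, we get $\ell\nmid b$.

Thus $b\le b_0$ for a constant $b_0$ depending only on $f$. By (\ref{ratio}),
every non-unit divisor $g$ of $f$ has $\delta(g)=r\delta(f)$ with a rational
number $r\ge1/b_0$. So a factorization of $f$ into non-units has at most $b_0$
factors, and one of maximal length consists of irreducible elements of $S$. An
irreducible element of $S$ is irreducible, hence prime, in every $S(\Lambda'')$
that contains it, with $\Lambda''$ finitely generated. It is therefore prime in
$S$. Every non-zero non-unit of $S$ is a product of primes of some
$S(\Lambda)$, and hence a product of primes of $S$.
\end{proof}

We turn to the proof of Theorem~\ref{main}. For a prime divisor $F$, let
$\alpha_F$ be a uniformizer of $\calo_{X,F}$. Let $R_F\subset S$ be the additive
span of the $h\in H$ with $v_F(h)\ge0$. Then
\[
R=S\cap\bigcap_FR_F,\qquad L=S(T),\qquad B_F=R_F(T).
\]
For $h\in H$, the element $h\alpha_F^{-v_F(h)}$ is a unit of $R_F$, and it
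generates its homogeneous component over $\calo_{X,F}$. Consequently, if
$\Lambda\subset\Lambda'\subset\Gamma$ and
$\Lambda'/\Lambda=\bigoplus_{i=1}^s\Z/n_i\Z$ is finite, then
\begin{equation}\label{pres}
R_F(\Lambda')=R_F(\Lambda)[x_1,\ldots,x_s]/(x_1^{n_1}-u_1,\ldots,x_s^{n_s}-u_s).
\end{equation}
Here $x_i$ is an element of $H$ with $v_F(x_i)=0$ that lifts the $i$-th
generator, and $u_i$ is a unit of $R_F(\Lambda)$. In particular, $B_F$ is
integral over $\calo_{X,F}$. So it has dimension one, and all its maximal
ideals contain $\alpha_F$.

\medskip
{\it Proof of} (1). Assume (K1). Each $B_F$ has finitely many maximal ideals,
and $Q(B_F)=L$. The prime divisors of $Y$ are the pairs $\fq$ consisting of a
prime divisor $F$ of $X$ and a maximal ideal of $B_F$. Let $v_\fq$ be the
corresponding normalized valuation of $L$, and put $e_\fq=v_\fq(\alpha_F)$. An
element of $L^\times$ and its inverse lie in $B_F$ for almost all $F$. So
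principal divisors on $Y$ are defined, $\cl(Y)$ is the free group $\Div(Y)$ on
the $\fq$ modulo these, and $\pi^*F=\sum_{\fq\mid F}e_\fq\fq$.

Grade $S$ by $\Delta=\Gamma/T$. By Proposition~\ref{ufd}, $S$ is a domain with
unit group $G=L^\times H$. For $\fq$ over $F$, extend $v_\fq$ to $G$ by
\[
v_\fq(ch)=v_\fq(c)+e_\fq v_F(h)\qquad(c\in L^\times,\ h\in H).
\]
This is well defined, because $h\alpha_F^{-v_F(h)}$ is a unit of $B_F$ when
$h\in H\cap L$. For $0\ne f\in S$, let $v_\fq(f)$ be the least value of $v_\fq$
on the non-zero $\Delta$-homogeneous components of $f$. This is a valuation, as
in Gauss's lemma: in each of two factors, consider the component of highest
degree among those of least value. Let $V_\fq\subset Q(S)$ be its valuation
ring.

The $B_F$-module $R_F$ has a basis of elements $h\in H$ with $v_F(h)=0$, one
for each degree in $\Delta$. Hence $R_F=S\cap\bigcap_{\fq\mid F}V_\fq$, and
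\begin{equation}\label{int}
R=S\cap\bigcap_\fq V_\fq .
\end{equation}
A non-zero element of $S$ has value $0$ for almost all $\fq$, since its
components do.

Now assume (K2) as well. Suppose that $u\in G$ is an $n$-th power in $G$ for
infinitely many $n$. Then all $v_\fq(u)$ vanish, so $u$ and its roots are units
of $R$ by (\ref{int}). Thus $u\in L$. By Proposition~\ref{ufd}, $S$ is a unique
factorization domain, and by (\ref{int}), $R$ is a Krull domain.

\medskip
{\it Proof of} (2). Write $u\in G$ as $f/g$ with $f,g\in R$. Then $u=f_+/g_+$.
So $S=W^{-1}R$ with $W=G\cap R$. Let $\mathcal P$ be the set of height one
primes of $R$ that meet $W$. Nagata's theorem \cite[Section~7]{Fos} gives an
exact sequence
\[
G\xrightarrow{\ \dv_R\ }\bigoplus_{P\in\mathcal P}\Z P
\longrightarrow\cl(R)\longrightarrow\cl(S)=0 .
\]
Every family of discrete valuation rings of $Q(R)$ that has finite character and
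intersection $R$ contains the localizations of $R$ at all height one primes
\cite[Theorem~12.3]{Mat}. Apply this to the $V_\fq$ together with the height
one localizations of $S$. For $P\in\mathcal P$ we have $S\not\subset R_P$, so
we can choose $\fq(P)$ with $R_P=V_{\fq(P)}$. (The choice is unique if $X$ is
separated.)

Define a surjection $\xi:\Div(Y)\to\bigoplus_{P\in\mathcal P}\Z P$ by sending
$\fq(P)$ to $P$ and all other prime divisors to $0$. For $u\in G$, it sends
$\sum_\fq v_\fq(u)\fq$ to $\dv_R(u)$. The quotient of $\Div(Y)$ by the divisors
$\sum_\fq v_\fq(u)\fq$ is $\cl(Y)/\pi^*\lambda(\Gamma)$. Hence $\xi$ induces a
surjection $\varphi$, which is an isomorphism if $\xi$ is.

\medskip
{\it Proof of} (3). Let $E$ be an effective divisor, and let $x$ be a point of
codimension at most one outside its support. There is an $h\in H$ such that
$\dv(h)\ge E$ and $x$ is not in the support of $\dv(h)$. If $\lambda$ is
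surjective, take $\dv(h)=E$. If $D=\dv(h_0)$ is ample, choose a section $s$ of
some $\calo_X(mD)$ that vanishes on $E$ but not at $x$, and take a high power of
$sh_0^m$. Such elements clear denominators, so $S$ and all the $R_F$ are
localizations of $R$.

Suppose that $R$ is a Krull domain. Then so are $S$ and $R_F$. The domain $L$ is
integral over $K$, hence a field. So $B_F=R_F\cap L$ is a Krull domain. It has
dimension one and all its maximal ideals contain $\alpha_F$. It is therefore a
semilocal Dedekind domain, and (K1) holds.

Next, let $u\notin L$ be a unit of $R$ with $u=u_n^n$, $u_n\in R$, for
infinitely many $n$. Its degree $\gamma\in\Delta$ is non-zero. Each $u_n-1$
divides $u-1$. The two terms of $u_n-1$ have degrees $\gamma/n$ and $0$, and
units are homogeneous, so these divisors are pairwise non-associated. But a
non-zero element of a Krull domain has only finitely many divisors up to units.
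Thus (K2) holds.

Conversely, assume (K1) and (K2). Then $R$ is a Krull domain by (1), and
$Q(R)=Q(S)$. Let $\fq$ lie over $F$. The ring $S\cap V_\fq$ is obtained from
$R_F$ by inverting the elements of $B_F$ outside $\fq$. Scaling by $L^\times$,
we can write each element of $V_\fq$ as $f/g$ with $f,g\in S\cap V_\fq$ and
$v_\fq(g)=0$. So $V_\fq$ is a localization of $R$. As it does not contain $S$,
it equals $R_P$ for some $P\in\mathcal P$.

Moreover, the $V_\fq$ are pairwise distinct. Two of them over the same $F$
differ on $L$. Two of them over $F\ne F'$ are distinguished by an $h\in H$ with
$v_F(h)=0<v_{F'}(h)$. Hence $\xi$ is bijective, and so is $\varphi$.

\medskip
{\it Proof of} (4). We use Kneser's theorem~\cite{Kne}. Let $C$ be a
multiplicative subgroup of a separable closure of $K$ that contains $K^\times$
with finite index. Assume that every root of unity of odd prime order in $C$
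lies in $K$, and that $\sqrt{-1}\in K$ if $1+\sqrt{-1}\in C$. The theorem says
that $[K(C):K]=[C:K^\times]$.

Let $T_1\subset T$ be a finite subgroup, of order invertible in $K$, on which
$\lambda$ is injective. Put $C=\deg^{-1}(T_1)\subset H$. A torsion element of
$C$ has divisor $0$, so it lies in $K$. It follows that a $K$-algebra
homomorphism from $S(T_1)$ to a separable closure of $K$ is injective on $C$.
Kneser's conditions hold, since $1+\sqrt{-1}\in C$ implies
$\sqrt{-1}=(1+\sqrt{-1})^2/2\in C$. Comparing dimensions, we find that
\begin{equation}\label{field}
S(T_1)\ \text{is a field.}
\end{equation}
Under the first assumption of (4), we may take $T_1=T$. By (\ref{pres}), the
domain $B_F$ is then finite and \'etale over $\calo_{X,F}$, which gives (K1).

Now assume (K1). If $\Delta$ is free, a non-zero degree is divisible by only
finitely many integers, so (K2) holds. For the remaining case we show that, for
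$c\in L^\times$ and $h\in H$,
\begin{equation}\label{tors}
ch\in R^\times\quad\Longrightarrow\quad\lambda(\deg h)\ \text{is torsion.}
\end{equation}
Take a finite subgroup $T_1\subset T$, of order $n$ say, with $c\in S(T_1)$. For
every $F$, the element $c\alpha_F^{v_F(h)}$ is a unit of $R_F$, hence of
$R_F(T_1)$. Its norm $N(c)\alpha_F^{nv_F(h)}$ is then a unit of $\calo_{X,F}$.
So $n\dv(h)=-\dv_X(N(c))$, which proves (\ref{tors}). If $\lambda$ is
injective, (\ref{tors}) shows that $R^\times\subset L$, and (K2) holds.

Theorem~\ref{main} is now proved.

\section{Projective varieties}\label{s3}

This section is devoted to Theorem~\ref{proj}. Here $\Gamma=\cl(X)$, and
$\dv:H\to\Div(X)$ is surjective with kernel $k^\times$. We write $T[n]$ for the
subgroup killed by $n$, and $T'$ for the subgroup of elements of $T$ whose order
is invertible in $k$.

We need the following classical facts about a normal projective variety $V$
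over $k$. The universal rational map $V\dashrightarrow\Alb(V)$ is defined on
the smooth locus, and its image generates $\Alb(V)$. The pull-back
$\Pic^0(\Alb(V))\to\cl(V)$ is injective, with image the algebraically trivial
classes \cite[Chapters~II and~VI]{La1}. Its cokernel is finitely generated
\cite[Chapter~6]{La2}. In particular, each $T[n]$ is finite, and
$T'\cap a^*\Pic^0(A)$ has finite index in $T'$.

Fix a prime divisor $F$. By Corollary~\ref{cor}~(2), the first assertion of the
theorem follows once we show that $B_F$ is a principal ideal domain if and only
if $F$ satisfies the stated conditions. (If $B_F$ is a domain, then
$L=B_F[\alpha_F^{-1}]$ is a field.)

\medskip
We begin by showing that {\it $B_F$ is semilocal if and only if {\rm (a)}
holds}. Define a homomorphism $\rho:T'\to k(F)^\times\otimes\Q/\Z$ as follows.
If $n\gamma=0$, take $h\in H$ of degree $\gamma$ with $v_F(h)=0$, and put
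$\rho(\gamma)=h^n|_F\otimes(1/n)$. As $k$ is algebraically closed,
$\rho(\gamma)=0$ if and only if $h^n|_F$ is an $n$-th power in $k(F)$. Let
$T_1\subset T'$ be finite. By (\ref{pres}) and Kummer theory,
$R_F(T_1)/(\alpha_F)$ is a product of $|T_1\cap\Ker\rho|$ fields. Hence
$R_F(T')$ is semilocal if and only if $\Ker\rho$ is finite. The same is true of
$B_F$, because for $p>0$ each of its elements has a $p^j$-th power in $R_F(T')$
for some $j$.

Let $F'$ be the normalization of $F$, and let $b:F'\dashrightarrow A$ be induced
by $a$. Represent an element of $\Pic^0(A)$, of order $n$ invertible in $k$, by a
divisor $E$ whose support does not contain the image of $F$. Write $nE=\dv_A(g)$
and take $h\in H$ with $\dv(h)=a^*E$. Up to a constant, $h^n|_F$ is $b^*g$, whose
divisor on $F'$ is $nb^*E$. So $\rho(a^*E)=0$ if and only if $b^*E$ is principal.

Up to translation, $b$ factors through a homomorphism $\beta:\Alb(F')\to A$. By
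the facts above for $V=F'$, the divisor $b^*E$ is principal if and only if the
class of $E$ is killed by the dual of $\beta$. If $\beta$ is surjective, the
kernel of its dual is finite. If not, that kernel contains a non-zero abelian
variety, and so infinitely many points of order invertible in $k$. Thus
$\Ker\rho$ is finite if and only if $\beta$ is surjective, which is (a).

\medskip
Suppose now that $p>0$. Put $B_n=R_F(T[p^n])$ and $L_n=S(T[p^n])$. The ring
$B_n$ is local, and finite and free over $\calo_{X,F}$. For $n\ge1$,
(\ref{pres}) gives
\[
B_n=\calo_{X,F}[x_1,\ldots,x_s]/(x_1^{q_1}-u_1,\ldots,x_s^{q_s}-u_s),
\]
where the $q_i>1$ are powers of $p$. The degrees of the $x_i^{q_i/p}$ form a
basis of $T[p]$, and $\dv_X(u_i)=p\dv(x_i^{q_i/p})$. The rule
$\overline D\mapsto df/f$, where $pD=\dv_X(f)$, is a well-defined homomorphism
on $T[p]$. So its values are regular along $F$, and (b) says that the $du_i$
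are independent in $\Omega_{X/k}\otimes k(F)$. The differentials of the
equations above are the $-du_i$. By the Jacobian criterion over the perfect
field $k$, {\it the ring $B_n$ is a discrete valuation ring if and only if
{\rm (b)} holds}.

Assume (b), and let $e_n$ be the ramification index of $B_n$ over
$\calo_{X,F}$. We show that {\it the $e_n$ are bounded if and only if
{\rm (c)} holds}. The functions whose divisors are divisible by $p^n$ are
exactly the $h^{p^n}$ with $\deg h\in T[p^n]$. Hence $K_n=L_n^{p^n}$ and
$v_F(K_n^\times)=(p^n/e_n)\Z$. So (c) says that $e_n<p^n$ for some $n$, which
is true if the $e_n$ are bounded.

Conversely, assume (c). Since $L_{j+1}^p\subset L_j$, each ratio $e_{j+1}/e_j$
is $1$ or $p$. So $e_{j+1}=e_j$ for some $j$. Let $\varpi$ be a uniformizer of
$B_j$, and let $m>j$. The subgroup of $T[p^m]/T[p^j]$ killed by $p$ is
$T[p^{j+1}]/T[p^j]$. So (\ref{pres}) gives
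\[
B_m=B_j[y_1,\ldots,y_t]/(y_i^{r_i}-w_i),\qquad
B_{j+1}=B_j[z_1,\ldots,z_t]/(z_i^{p}-w_i),
\]
with the same units $w_i$ and with powers $r_i$ of $p$. As $B_{j+1}/(\varpi)$
is a field, the residues of the $w_i$ are $p$-independent in $B_j/(\varpi)$.
Adjoining $r_i$-th roots of $p$-independent elements gives a field extension of
degree $\prod r_i$. Therefore $B_m/(\varpi)$ is a field, and $e_m=e_j$.

\medskip
We combine these statements. If $B_F$ is a principal ideal domain, it is
semilocal, which gives (a). For $p>0$, the ring $B_n=B_F\cap L_n$ is then a
normal domain, which gives (b). Finally $e_n\le e_\fq$ for any maximal ideal
$\fq$ of $B_F$, which gives (c).

Conversely, assume the conditions. Put $B_\infty=\bigcup_nB_n$ if $p>0$, and
$B_\infty=\calo_{X,F}$ if $p=0$. This is a discrete valuation ring; let $\varpi$
be a uniformizer. By (\ref{field}), $S(T')$ is a separable algebraic field
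extension of $K$, while $Q(B_\infty)$ is purely inseparable over $K$. So their
tensor product $L$ is a field. The domain $B_F$ is the directed union of the
finite \'etale $B_\infty$-algebras $R_F(T_1)\otimes_{\calo_{X,F}}B_\infty$,
with $T_1\subset T'$ finite. Its localization at any maximal ideal is therefore
a discrete valuation ring with uniformizer $\varpi$. By (a), $B_F$ is semilocal,
so it is a principal ideal domain.

\medskip
It remains to prove the last assertion. Suppose that $\tc$ is a unique
factorization domain. Then $\pi^*:\cl(X)\to\cl(Y)$ is surjective by
Corollary~\ref{cor}~(2), and its kernel is torsion by (\ref{int}) and
(\ref{tors}). So the degree with respect to a projective embedding of $X$
defines a homomorphism $\cl(Y)\to\Z$.

Let $n$ be invertible in $k$. Pull back the covering $[n]:A\to A$ to the smooth
locus of $X$, and let $Z$ be a connected component. It is an \'etale abelian
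cover of exponent dividing $n$. So $k(Z)$ is generated over $K$ by $n$-th roots
of functions whose divisors are divisible by $n$, and it embeds in $L$. Hence
$\pi^*$ factors through $\cl(Z)$.

Let $\Theta$ be a symmetric very ample class on $A$. Since
$[n]^*\Theta=n^2\Theta$, the class $\pi^*a^*\Theta$ is divisible by $n^2$. This
holds for infinitely many $n$, so $a^*\Theta$ has degree $0$. If $a$ were not
constant, $a^*\Theta$ would be represented by a non-zero effective divisor. Thus
$A=0$, and $\cl(X)$ is finitely generated. This proves Theorem~\ref{proj}.

\section{Some examples}

Over a field that is not algebraically closed, Corollary~\ref{cor}~(1) gives new
factorial rings already for smooth projective curves.

\begin{Example}
Let $X$ be the elliptic curve $y^2=x^3+t$ over $k=\C((t))$. No $k$-point reduces
to the cusp of $y^2=x^3$, since $y^2-x^3$ would then be divisible by $t^2$.
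Reduction and the formal logarithm \cite[Chapters~IV and~VII]{Sil} give an exact
sequence
\[
0\longrightarrow t\,\C[[t]]\longrightarrow X(k)\longrightarrow\C
\longrightarrow0 .
\]
So $\cl(X)=\Z\oplus X(k)$ is the sum of $\Z$ and a $\Q$-vector space of
uncountable dimension. Every total coordinate ring of $X$ is a unique
factorization domain, although the group algebra $K[\cl(X)]$ is not even a
Krull domain.
\end{Example}

The next example proves Corollary~\ref{cor}~(3).

\begin{Example}\label{sharp}
Let $\Gamma$ be an abelian group with an element $\gamma$ of prime order $\ell$.
By \cite{Cla}, there is a Dedekind domain $A$ with $\cl(A)=\Gamma$. Let $R'$ be
a total coordinate ring of $\Spec A$, and put
\[
R=R'[x,y,z]/(xy-z^\ell+1),\qquad\deg x=\deg y=0,\quad\deg z=\gamma .
\]
Let $C$ be the component of degree $0$, and let $X=\Spec C$. The components of
$R'$ are invertible $A$-modules, and the multiplication maps between them are
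isomorphisms. Hence $R=R'\otimes_AC$.

Locally on $\Spec A$, choose a generator $\theta$ of $R'_\gamma$, and put
$c=\theta^\ell$ and $w=z/\theta$. Then $c$ is a unit, and locally
$C=A[x,y,w]/(xy-cw^\ell+1)$. So $X\to\Spec A$ is flat and of finite type, with
integral normal fibres. Thus $X$ is connected, normal and Noetherian.

Since $\gamma\ne0$, the element $c$ is not an $\ell$-th power in $Q(A)$. So
$cw^\ell-1$ is irreducible, and $x$ is prime in $C\otimes_AQ(A)$. Inverting $x$
gives $Q(A)[x^{\pm1},w]$. Hence the generic fibre is factorial, with unit group
$Q(A)^\times$. As the closed fibres are integral, the pull-back
$\cl(A)\to\cl(X)$ is bijective. It follows that $R=R'\otimes_AC$ is a total
coordinate ring of $X$.

If $R$ were a unique factorization domain, then $R'$ would be a domain, and
$Q(R')[x,y,z]/(xy-z^\ell+1)$ would be factorial. In this ring $x$ is
irreducible, because inverting it gives $Q(R')[x^{\pm1},z]$. But $x$ is not
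prime, because $z^\ell-1$ is reducible. So $R$ is not a unique factorization
domain.
\end{Example}

We close with varieties whose class groups have infinite torsion.

\begin{Example}
Let $X$ be an abelian variety of dimension $g\ge1$ over an algebraically closed
field of characteristic zero. A prime divisor violates (a) exactly when it is a
translate of an abelian subvariety of dimension $g-1$. By Theorem~\ref{proj},
$\tc$ is a Krull domain if and only if $X$ has no elliptic quotient.

Assume that this is the case. As in Section~\ref{s3}, the function field of the
cover $[n]:X\to X$ embeds in $S(T[n])$. Both fields have degree $n^{2g}$ over
$K$, so they coincide. These covers are \'etale, and the number of prime
divisors over a given $F$ is bounded. Hence $\cl(Y)$ is the direct limit of
copies of $\Pic(X)$ under the maps $[n]^*$. The map $[n]^*$ is surjective on
$\Pic^0(X)$, and it is multiplication by $n^2$ on the N\'eron--Severi group
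$\NS(X)$. By Corollary~\ref{cor}~(2),
\[
\cl(\tc)\simeq\varinjlim_n\NS(X)/n^2\NS(X)\simeq\NS(X)\otimes\Q/\Z .
\]

Now let $X$ be an ordinary abelian variety in characteristic $p>0$, so that
$T[p^n]$ has order $p^{ng}$. If $L$ is a field, then $L_n\subset K^{1/p^n}$, and
both have degree $p^{ng}$ over $K$. Then $K_n=K$ for all $n$, and (c) fails.
So $\tc$ is never a Krull domain in this case, even when $X$ is simple of
dimension at least two and every prime divisor satisfies (a).
\end{Example}

\end{document}
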